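\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newenvironment{proof}{\noindent{\it Proof: }}{\hfill\rule{1.5ex}{1.5ex}\medskip}

\title{On the Degrees of Freedom of Finite State Compound Wireless Networks -- A Proof without Diophantine Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary, self-contained proof that the finite state compound multiple-input single-output (MISO) broadcast channel with $M$ transmit antennas, $N$ users and at least $M$ generic states per user has $\frac{MN}{M+N-1}$ degrees of freedom (DoF). This theorem of Gou, Jafar and Wang, found independently by Maddah-Ali, disproved a conjecture of Weingarten, Shamai and Kramer. Its proofs rely on the Khintchine--Groshev theorem for manifolds, and the known alternative for constant channels relies on Hochman's theorem on self-similar measures. We use a union bound instead. The key observation is that a fixed finite constellation, superposed many times with random weights, turns any zero-error scheme for the noiseless network into a scheme for the Gaussian network. The proof is the same for real and complex channels, and it applies to every algebraically independent set of channel coefficients. It also gives the DoF of the two user broadcast channel in which only one user has $M$ or more states, of compound $X$ networks, and of compound interference networks.
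\end{abstract}

\section{Introduction}

Interference alignment promises large gains in wireless networks, but the transmitters must shape their signals to fit the channel. How much of the gain survives when they are unsure of the channel? The finite state compound model poses this question in a basic form. The transmitter holds a finite list of candidate channels for each user, and one code must work for all of them.

Weingarten, Shamai and Kramer \cite{WSK} studied this model for the two user MISO broadcast channel (BC). Their inner bounds fall to one degree of freedom (DoF) as the lists grow, and they conjectured that these bounds are exact. Gou, Jafar and Wang \cite{GJW} refuted the conjectures. With $M$ antennas, $N$ users and at least $M$ states per user, they showed that the real BC has $\frac{MN}{M+N-1}$ DoF almost surely, however long the lists are.\footnote{The statement of Theorem 4 in the arXiv text of \cite{GJW} has the misprint $M-N+1$ in the denominator. Its proof gives $M+N-1$.} Maddah-Ali \cite{MA} reached this result independently and extended it to complex channels. Finiteness of the lists matters: under uncertainty with a bounded density the DoF do collapse, as conjectured in \cite{LSW} and proved in \cite{DJ}.

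The achievability proofs have two parts. The first is algebraic. Data are carried by integer combinations of monomials in the channel coefficients, following the construction of Cadambe and Jafar \cite{CJ,CJX}. The second is analytic: one must show that the received points are far enough apart to be distinguished in noise. The depth lies in this second part, and two approaches to it have been developed.

The first approach, due to Motahari et al. \cite{MOMK} after work of Etkin and Ordentlich \cite{EO}, is the one taken in \cite{GJW,MA}. The integers grow with the power, so one needs a nearly optimal lower bound on the values of integer polynomials at the channel coefficients. This comes from the Khintchine--Groshev theorem for nondegenerate manifolds \cite{BKM,Ber}. Complex channels require a separate theorem \cite{Kl}.

The second approach was developed for single state interference channels. Wu, Shamai and Verd\'u \cite{WSV} use self-similar inputs $\sum_i r^i u_i$ with digits $u_i$ from a fixed finite alphabet, and still control the distances by Diophantine approximation. Stotz and B\"olcskei \cite{SB}, see also \cite{GSJBS}, remove that step and express the DoF through entropies of noiseless sums. In exchange they invoke Hochman's theorem on self-similar measures with overlaps \cite{Hoch}.

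Our proof is closest to \cite{SB}. We keep the fixed alphabet and the layers, but we replace the weights $r^i$ by \emph{independent random weights}. Each difference of two received points is then a linear form in independent variables, and a union bound gives the required distance in a few lines (Lemma~\ref{lem:weights}). The estimate is the familiar one behind Marstrand's projection theorem \cite{Mar,Kau}. Our contribution is to observe that it does the whole job of the deep theorems above. The monomials are those of \cite{GJW,MA}. Counting the differences that such monomials produce is also the principle of Sun's set alignment over finite fields \cite{Sun}. The outer bounds are known, and we include short proofs. We assume only textbook facts: Fano's inequality, the basic rules for mutual information, the capacity bound for a scalar Gaussian channel, and the weak law of large numbers.

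Section~\ref{sec:bc} contains the model and the complete proof for the BC. Sections~\ref{sec:x} and~\ref{sec:ic} treat $X$ and interference networks, whose common outer bound is proved in the Appendix. Section~\ref{sec:disc} compares the proof with the earlier ones, and Section~\ref{sec:conc} concludes.

\section{Compound MISO Broadcast Channel -- Real and Complex Settings}\label{sec:bc}

Let $\F=\mathbb{R}$ and $\kappa=1$, or $\F=\mathbb{C}$ and $\kappa=2$. A transmitter with $M\ge2$ antennas has an independent message $W^{[k]}$ for each of $N\ge 2$ single antenna users. User $k$ has $J_k$ possible states, and in state $j$ it observes
\begin{equation}\label{eq:model}
y^{[k]}_j=\bh^{[k]}_j\bx+z^{[k]}_j,\qquad \bh^{[k]}_j=[h^{[k]}_{j1},\ldots,h^{[k]}_{jM}]\in\F^{1\times M}.
\end{equation}
The input $\bx\in\F^M$ has average power at most $P$. The noise is Gaussian with unit variance, independent over time, and circularly symmetric if $\F=\mathbb{C}$. The state is constant in time and known to the receiver, while the transmitter knows only the lists of states. Rates are achievable if the error probability tends to zero in every state. With $C_\Sigma(P)$ the sum capacity and logarithms to base 2, the total DoF are
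\[
d=\lim_{P\to\infty}\frac{C_\Sigma(P)}{\Lambda(P)},\qquad \Lambda(P)=\frac{\kappa}{2}\log P .
\]
The existence of this limit is part of each theorem below.

We call the channel \emph{generic} if the numbers $h^{[k]}_{jm}$ are algebraically independent over $\mathbb{Q}$. This holds almost surely when they have a joint density, because there are countably many nonzero rational polynomials and each vanishes on a null set. In a generic channel, distinct monomials in the $h^{[k]}_{jm}$ are linearly independent over $\mathbb{Q}$. Hence an integer combination of them determines its coefficients.

\subsection{Interference Alignment with Random Weights}

We first show how to dispose of the noise. This subsection does not use genericity. It applies to any network of the form (\ref{eq:model}) with finitely many messages, each known to some of the transmit antennas and desired by one receiver.

\begin{lemma}\label{lem:weights}
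Let $\cD\subset\F$ be a finite set with $0\in\cD$ and $|\cD|\ge2$, and let $\eta$ be the smallest modulus of a nonzero element of $\cD$. For every $L\ge1$ there are $\lambda_1,\ldots,\lambda_L\in\F$ with $|\lambda_i|\le1$ such that
\[
\Big|\sum_{i=1}^L\lambda_ie_i\Big|\ \ge\ \delta:=\eta\,|\cD|^{-L/\kappa}\qquad\text{for every nonzero }(e_1,\ldots,e_L)\in\cD^L .
\]
\end{lemma}
\begin{proof}
Draw the $\lambda_i$ independently and uniformly from the unit ball of $\F$. Fix a nonzero $(e_1,\ldots,e_L)$ and an index $i$ with $e_i\ne0$. Given the other weights, the inequality fails only if $\lambda_i$ lies in a certain ball of radius $\delta/|e_i|\le\delta/\eta$. This has probability at most $(\delta/\eta)^\kappa=|\cD|^{-L}$. There are $|\cD|^L-1$ nonzero vectors, so with positive probability none of them fails.
\end{proof}

\begin{definition}
A \emph{noiseless scheme} assigns a finite alphabet $\cA_\mu$ to each message $\mu$ and maps each choice of one symbol per message to an input $\bx\in\F^M$. Each antenna may use only the symbols of the messages it knows. For all $k$ and $j$, the number $\bh^{[k]}_j\bx$ must determine the symbols desired by receiver $k$.

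A \emph{difference set} of the scheme is a finite set $\cD\subset\F$, with $|\cD|\ge 2$, that contains $\bh^{[k]}_j(\bx-\bx')$ for all $k,j$ and all inputs $\bx,\bx'$ of the scheme.
\end{definition}

No spacing between the received points is required. Only the number of their differences matters.

\begin{lemma}\label{lem:lift}
If a noiseless scheme has alphabets $\cA_\mu$ and a difference set $\cD$, then in the Gaussian network
\[
\liminf_{P\to\infty}\frac{C_\Sigma(P)}{\Lambda(P)}\ \ge\ \frac{\sum_\mu\log|\cA_\mu|}{\log|\cD|}.
\]
\end{lemma}
\begin{proof}
Fix $L\ge3$ and take $\lambda_i,\eta,\delta$ from Lemma~\ref{lem:weights}. In one channel use, each message $\mu$ supplies a \emph{letter} from $\cA_\mu^L$, that is, $L$ symbols. The scheme maps these to $L$ inputs $\bx_1,\ldots,\bx_L$, and we transmit
\[
\bx=\frac{2L}{\delta}\sum_{i=1}^L\lambda_i\bx_i .
\]
Each antenna can compute its own coordinate of $\bx$. If $B\ge1$ bounds the norms of the inputs of the scheme, then
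\begin{equation}\label{eq:power}
\|\bx\|^2\le P_L:=(2BL^2/\eta)^2\,|\cD|^{2L/\kappa},\qquad\text{and}\qquad \Lambda(P_L)=L\log|\cD|+O(\log L).
\end{equation}

Receiver $k$ in state $j$ observes $\frac{2L}{\delta}\sum_i\lambda_is_i+z$, where $s_i=\bh^{[k]}_j\bx_i$. Two distinct possible sequences $(s_1,\ldots,s_L)$ differ by a nonzero element of $\cD^L$. By Lemma~\ref{lem:weights} they give points at distance at least $2L$. So whenever $|z|<L$, the nearest point reveals $s_1,\ldots,s_L$ and hence the desired letters, whatever the other letters are. By Chebyshev's inequality, $\Pr(|z|\ge L)\le L^{-2}$.

The remaining errors are removed by Gilbert's greedy code \cite{Gil}. For a message with $q=|\cA_\mu|^L$ letters, choose words of length $T$ one at a time, keeping all Hamming distances above $2T/L$. Each choice excludes at most $2^Tq^{2T/L}$ of the $q^T$ words. The resulting code therefore has rate at least
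\[
(1-2/L)\log q-1=(L-2)\log|\cA_\mu|-1 .
\]
Since $L^{-2}<L^{-1}$, with probability tending to one as $T\to\infty$ a receiver meets fewer than $T/L$ noise samples with $|z|\ge L$. It then decodes correctly. Thus these rates are simultaneously achievable at every power $P\ge P_L$. For large $P$, choose $L$ with $P_L\le P<P_{L+1}$ and apply (\ref{eq:power}).
\end{proof}

\subsection{Alignment in the Noiseless Network}

It remains to find large alphabets with few differences. For a finite set $V\subset\F$ and an integer $q\ge1$, write
\[
\langle V\rangle_q=\Big\{\sum_{v\in V}c_vv:\ c_v\in\mathbb{Z},\ |c_v|\le q\Big\}.
\]
This set has at most $(2q+1)^{|V|}$ elements, with equality if $V$ consists of distinct monomials in generic coefficients.

Fix $n\ge1$. The users other than $k$ have $\Gamma_k=M\sum_{l\ne k}J_l$ channel coefficients in total. Let $V_k$ be the set of monomials in these $\Gamma_k$ numbers with every exponent in $\{1,\ldots,n\}$. Define $U_k$ in the same way with exponents in $\{1,\ldots,n+1\}$. Then
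\[
\gamma_n:=\max_k\frac{|U_k|}{|V_k|}=\max_k\Big(1+\frac1n\Big)^{\Gamma_k}\longrightarrow1\quad\text{as }n\to\infty .
\]
For an integer $Q\ge1$, set
\[
q_k=\lfloor Q^{1/|V_k|}\rfloor,\qquad \cA_k=\langle V_k\rangle_{q_k}.
\]
Constants in bounds of the form $O(Q^a)$ may depend on $n$ and on the size of the network, but not on $Q$.

\begin{lemma}\label{lem:align}
In a generic channel $|\cA_k|\ge Q$, and the following hold as $\bu,\bu'$ range over the column vectors in $\cA_k^M$.
\begin{enumerate}
\item[(a)] In any state $j$ of user $k$, the number $\bh^{[k]}_j\bu$ is an integer combination of distinct monomials, each involving every channel coefficient of every other user. The integers in this combination determine $\bu$. The differences $\bh^{[k]}_j(\bu-\bu')$ take $O(Q^M)$ values.
\item[(b)] In any state $j$ of a user $l\ne k$, the number $\bh^{[l]}_j\bu$ is an integer combination of monomials involving no channel coefficient of user $k$. The differences $\bh^{[l]}_j(\bu-\bu')$ take $O(Q^{\gamma_n})$ values.
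\end{enumerate}
\end{lemma}
\begin{proof}
We have $|\cA_k|=(2q_k+1)^{|V_k|}\ge Q$. Write the entries of $\bu$ as $u_m=\sum_{v\in V_k}c_{mv}v$.

For (a), $\bh^{[k]}_j\bu=\sum_{m,v}c_{mv}\,h^{[k]}_{jm}v$. The monomials $h^{[k]}_{jm}v$ are distinct because no $v\in V_k$ involves a coefficient of user $k$. The differences take at most $(4q_k+1)^{M|V_k|}=O(Q^M)$ values.

For (b), multiplication by $h^{[l]}_{jm}$ raises one exponent by one, so it maps $V_k$ injectively into $U_k$. Hence $\bh^{[l]}_j\bu\in\langle U_k\rangle_{Mq_k}$. The differences take at most $(4Mq_k+1)^{|U_k|}=O(Q^{\gamma_n})$ values.
\end{proof}

For example, let $M=N=2$ and give each user two symbols, each with about $Q$ values. At either receiver, in any state, the desired pair produces about $Q^2$ differences and the undesired pair only about $Q$. Four symbols are delivered with a difference set of size about $Q^3$, which by Lemma~\ref{lem:lift} is worth $\frac43$ DoF.

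\subsection{Degrees of Freedom of the Compound Broadcast Channel}

We now prove the main theorem of \cite{GJW,MA}.

\begin{theorem}\label{thm:main}
Every generic real or complex compound MISO BC with $M$ antennas, $N$ users and $J_k\ge M$ states for each user $k$ has exactly $\frac{MN}{M+N-1}$ total DoF.
\end{theorem}
\begin{proof}
\emph{Achievability.} Split each message into $M$ parts, one for each antenna. The symbols for user $k$ form a vector $\bu^{[k]}\in\cA_k^M$, and the input is $\bx=\bu^{[1]}+\cdots+\bu^{[N]}$. Without noise, receiver $k$ in state $j$ observes
\[
\bh^{[k]}_j\bu^{[k]}+\sum_{l\ne k}\bh^{[k]}_j\bu^{[l]} .
\]
By Lemma~\ref{lem:align}, every monomial of the first term involves the coefficients of user $l$, and no monomial of $\bh^{[k]}_j\bu^{[l]}$ does. So the desired monomials do not occur in the interference, and the observation determines $\bu^{[k]}$. This is therefore a noiseless scheme.

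By Lemma~\ref{lem:align} again, the differences in each state take $O(Q^{M+(N-1)\gamma_n})$ values. Their union over the finitely many receivers and states is a difference set of the same order. Lemma~\ref{lem:lift} gives
\[
\liminf_{P\to\infty}\frac{C_\Sigma(P)}{\Lambda(P)}\ge\frac{MN\log Q}{(M+(N-1)\gamma_n)\log Q+O(1)} .
\]
Let $Q\to\infty$ and then $n\to\infty$.

\emph{Outer bound.} We show that if $J_k\ge M$, then all achievable rates at power $P\ge1$ satisfy
\begin{equation}\label{eq:outer}
MR^{[k]}+\sum_{l\ne k}R^{[l]}\le M\Lambda(P)+O(1),
\end{equation}
where the constant depends only on the channel. Summing (\ref{eq:outer}) over $k$ finishes the proof. The bound is from \cite{WSK,GJW}, and we derive it by reducing the noise, as in \cite{JF}.

The matrix $\mathbf{H}$ with rows $\bh^{[k]}_1,\ldots,\bh^{[k]}_M$ is invertible by genericity. Choose $\sigma\in(0,1]$ with $\sigma\|\bh^{[l]}_1\mathbf{H}^{-1}\|\le1$ for all $l\ne k$. Consider codes of length $T\to\infty$ with vanishing error probability, and let $X$ be the input block for independent uniform messages. Put
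\[
Y_j=\bh^{[k]}_jX+\sigma Z_j\quad(j=1,\ldots,M),
\]
where the $Z_j$ are independent blocks of unit variance Gaussian noise. Let $Y$ have rows $Y_1,\ldots,Y_M$.

Adding noise to $Y_j$ simulates user $k$ in state $j$. Also, $\bh^{[l]}_1\mathbf{H}^{-1}Y$ equals $\bh^{[l]}_1X$ plus Gaussian noise of variance at most one, so adding noise to it simulates user $l$ in state 1. Thus $W^{[k]}$ is decodable from each $Y_j$, and all other messages are decodable from $Y$. It follows that
\begin{align*}
T\sum_{l\ne k}R^{[l]}-o(T)&\le I(X;Y\,|\,W^{[k]})\le\sum_{j=1}^MI(X;Y_j\,|\,W^{[k]})\\
&=\sum_{j=1}^M\big(I(X;Y_j)-I(W^{[k]};Y_j)\big)\\
&\le MT\big(\Lambda(P)+O(1)-R^{[k]}\big)+o(T).
\end{align*}
The first step is Fano's inequality with data processing. The second uses the independence of the $Z_j$, and the third uses the Markov chain $W^{[k]}-X-Y_j$. The last combines Fano's inequality with $I(X;Y_j)\le\frac{\kappa T}{2}\log(1+\|\bh^{[k]}_j\|^2P/\sigma^2)$. Dividing by $T$ gives (\ref{eq:outer}).
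\end{proof}

\noindent{\it Remark:} The proof also gives the DoF region. Suppose $d_k\ge0$ and $Md_k+\sum_{l\ne k}d_l\le M$ for all $k$. Replace $Q$ by $Q^{d_k/M}$ in the definition of $q_k$. The difference set then has size $O(Q^{\gamma_n})$. The proof of Lemma~\ref{lem:lift} gives each message $\log|\cA_\mu|/\log|\cD|$ DoF, so user $k$ approaches $d_k$. By (\ref{eq:outer}), no other tuple is achievable.

\medskip
If one of two users has fewer than $M$ states, the transmitter can zero-force at that user. The scheme below is that of \cite{GJW}, with Lemma~\ref{lem:lift} in place of Diophantine approximation.

\begin{theorem}\label{thm:mixed}
Every generic real or complex compound MISO BC with $M$ antennas and two users with $J_1<M\le J_2$ has exactly $1+\frac{M-1}{M}$ total DoF.
\end{theorem}
\begin{proof}
For the outer bound, take (\ref{eq:outer}) with $k=2$ and add $M-1$ times the single user bound $R^{[1]}\le\Lambda(P)+O(1)$. This gives $M(R^{[1]}+R^{[2]})\le(2M-1)\Lambda(P)+O(1)$.

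For achievability, let $\mathbb{K}$ be the field generated by all channel coefficients. It is countable, so we may pick $\theta\in\F\setminus\mathbb{K}$. Since $J_1<M$, there is a vector $\bb\ne0$ with $\bh^{[1]}_j\bb=0$ for all $j$, whose entries lie in the field generated by the coefficients of user 1. By genericity, each $g_j=\bh^{[2]}_j\bb$ is a nonzero element of $\mathbb{K}$. Send
\[
\bx=\bu+\theta w\bb,\qquad \bu\in\cA_1^M,\quad w\in\{1,\ldots,Q^{M-1}\},
\]
with $\bu$ intended for user 1 and $w$ for user 2.

Receiver 1 observes $\bh^{[1]}_j\bu$, which determines $\bu$ by Lemma~\ref{lem:align}(a). Receiver 2 observes $\bh^{[2]}_j\bu+\theta g_jw$. This determines $w$, since two equal observations with $w\ne w'$ would force $\theta\in\mathbb{K}$. The differences take $O(Q^M)$ values at receiver 1 and $O(Q^{M-1+\gamma_n})$ values at receiver 2. As $Q\to\infty$, Lemma~\ref{lem:lift} yields $\frac{2M-1}{M-1+\gamma_n}$ DoF. Let $n\to\infty$.
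\end{proof}

The conjectures of \cite{WSK} predict $1+\frac{M-1}{J}$ DoF when $J_1=1$ and $J_2=J\ge M$, and $\frac{2J}{2J-M+1}$ DoF when $J_1=J_2=J\ge M$. Theorems~\ref{thm:main} and~\ref{thm:mixed} contradict them for every $J>M$. Taking $\F=\mathbb{C}$, $M=2$ and $J=3$ recovers the values $\frac32$ and $\frac43$ in Theorems 1 and 2 of \cite{GJW}.

\section{Compound $X$ Channel}\label{sec:x}

In the compound $M\times N$ $X$ network, the antennas in (\ref{eq:model}) belong to $M$ separate transmitters, each with power $P$. Transmitter $m$ has an independent message $W^{[km]}$ for each receiver $k$, and its codeword is a function of its own messages.

\begin{theorem}\label{thm:x}
Every generic real or complex compound $M\times N$ $X$ network, with any finite numbers of states, has exactly $\frac{MN}{M+N-1}$ total DoF.
\end{theorem}
\begin{proof}
In the scheme of Theorem~\ref{thm:main}, antenna $m$ uses only the $m$th part of each message, and the condition $J_k\ge M$ plays no role. So the scheme applies unchanged. (It also covers $M=1$ or $N=1$, an empty product being 1.)

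The Appendix proves the bound of \cite{CJX}: for every receiver $k$ and transmitter $m$,
\begin{equation}\label{eq:xouter}
\sum_{i=1}^MR^{[ki]}+\sum_{l\ne k}R^{[lm]}\le\Lambda(P)+O(1).
\end{equation}
Each rate appears in $M+N-1$ of these $MN$ inequalities. Adding them gives the outer bound.
\end{proof}

\section{Compound Interference Channel}\label{sec:ic}

The $K$ user compound interference channel is the $K\times K$ network of Section~\ref{sec:x} with only the messages $W^{[kk]}$ present.

\begin{theorem}\label{thm:ic}
Every generic real or complex compound interference channel with $K\ge2$ users and any finite numbers of states has exactly $\frac K2$ total DoF.
\end{theorem}
\begin{proof}
For $m\ne k$, inequality (\ref{eq:xouter}) reads $R^{[kk]}+R^{[mm]}\le\Lambda(P)+O(1)$. Averaging over pairs gives the outer bound $\frac K2$ of \cite{HMN}.

For achievability, let $V$ and $U$ be the sets of monomials in all the cross coefficients $h^{[k]}_{jm}$, $m\ne k$, with exponents in $\{1,\ldots,n\}$ and $\{1,\ldots,n+1\}$ respectively. Transmitter $k$ sends $x_k\in\langle V\rangle_Q$, an alphabet with at least $Q^{|V|}$ elements. Without noise, receiver $k$ in state $j$ observes $h^{[k]}_{jk}x_k$ plus an element of $\langle U\rangle_{(K-1)Q}$. No monomial of $U$ involves $h^{[k]}_{jk}$, so the observation determines $x_k$. The differences take $O(Q^{|V|+|U|})$ values. As $Q\to\infty$, Lemma~\ref{lem:lift} yields $\frac{K|V|}{|V|+|U|}$ DoF, which tends to $\frac K2$ as $n\to\infty$.
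\end{proof}

\section{Discussion on the Role of Diophantine Approximation}\label{sec:disc}

The proofs differ in what grows with the power. In \cite{GJW,MA} the integer range $Q$ grows. The minimum distance of the aligned constellation then enters the DoF through its exponent in $Q$, and that exponent must be nearly optimal. The directions are monomials dictated by the channel, so they lie on a manifold and cannot be perturbed independently.

Here $n$ and $Q$ are fixed before $P\to\infty$, and only the number of layers $L$ grows. The minimum distance $\eta$ may be extremely small, but it is a constant, and in (\ref{eq:power}) it costs only a constant factor in power. Alignment places no constraint on the weights, since a common scalar weight commutes with every channel coefficient. We are therefore free to draw them independently, which the geometric weights of \cite{WSV,SB} do not allow.

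For the same reason there is no unspecified exceptional set of channels: algebraic independence is enough, as it is in \cite{SB} for the single state interference channel. The field enters only through the volume of a ball in Lemma~\ref{lem:weights} and the matching normalization of $\Lambda(P)$. We make no claim about finite power. The weights are shown to exist rather than constructed, and the power needed to approach the limit depends on $\eta$.

\section{Conclusion}\label{sec:conc}

The DoF of generic finite state compound broadcast, $X$ and interference networks follow from counting differences in a noiseless network, together with one union bound. Neither metric number theory nor the dimension theory of self-similar measures is needed, in either the real or the complex setting. Lemma~\ref{lem:lift} assumes nothing about the channel coefficients, so it applies equally to other alignment schemes that work without noise.

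\appendix
\section{Proof of the Outer Bound (\ref{eq:xouter})}

\begin{proof}
Keep only state 1 of each receiver and write $h_{li}=h^{[l]}_{1i}$. These numbers are nonzero. Choose $\sigma\in(0,1]$ with $\sigma|h_{lm}/h_{km}|\le1$ for all $l$. Consider codes of length $T\to\infty$ with vanishing error probability and input blocks $X_1,\ldots,X_M$. Let
\[
Y=\sum_ih_{ki}X_i+\sigma Z,
\]
where $Z$ is a block of unit variance Gaussian noise. Let $W$ be the collection of messages that go to receiver $k$ or come from transmitter $m$, and let $W'$ be the remaining messages.

An observer of $(Y,W')$ can add noise to $Y$, run the decoder of receiver $k$, and obtain $W^{[ki]}$ for all $i$. If this succeeds, it knows every message of each transmitter $i\ne m$, and hence $X_i$. For each $l\ne k$ it can then form
\[
\frac{h_{lm}}{h_{km}}\Big(Y-\sum_{i\ne m}h_{ki}X_i\Big)+\sum_{i\ne m}h_{li}X_i=\sum_ih_{li}X_i+\sigma\frac{h_{lm}}{h_{km}}Z .
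\]
It raises the noise variance to one and runs the decoder of receiver $l$ to obtain $W^{[lm]}$. Thus it recovers $W$, with error probability at most the sum of those of the $N$ receivers. By Fano's inequality,
\begin{align*}
T\Big(\sum_iR^{[ki]}+\sum_{l\ne k}R^{[lm]}\Big)-o(T)&\le I(W;Y\,|\,W')\le I(X_1,\ldots,X_M;Y)\\
&\le T\big(\Lambda(P)+O(1)\big),
\end{align*}
since $\sum_ih_{ki}X_i$ has average power $O(P)$. Divide by $T$ and let $T\to\infty$.
\end{proof}

\end{document}
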